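\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Herm}{\operatorname{Herm}}

\begin{document}
\title{All-Order Renormalization of Fermion-Flavour Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an on-shell scheme for the fermion-flavour mixing matrices that holds to all orders, in the Standard Model and in its extension by singlet Majorana neutrinos. The left-handed doublets are dressed with a Wilson line along their own momentum, which makes the entire pole part of the propagator matrix gauge independent. The resulting counterterms remove the ultraviolet divergences, are infrared finite, gauge independent and flavour democratic, and preserve unitarity. They involve no renormalization scale, reference gauge or decay process. Stable fermions are exactly on shell even if they mix with unstable ones. The counterterms of the mass matrices are regular at degenerate masses whenever the irreducible functions are analytic there. We give the one-loop quark-mixing counterterm explicitly, together with the two-loop condition.
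\end{abstract}

\section{Introduction}

The mixing matrices are among the independent parameters of the Standard Model (SM), and they have to be defined anew at each order of perturbation theory. A satisfactory definition should remove the ultraviolet (UV) divergences without introducing infrared (IR) ones. It should also be gauge independent, preserve unitarity, treat all flavours alike, and behave smoothly when two masses approach each other. Minimal subtraction fails the last requirement. The original on-shell definition~\cite{DS} of the Cabibbo-Kobayashi-Maskawa (CKM) matrix is gauge dependent~\cite{GGM}, unless a reference gauge is singled out~\cite{Yamada}. At one loop, the requirements are met by the mass counterterms of Kniehl and Sirlin~\cite{KS06,KS09} and their extension to Majorana neutrinos~\cite{AKS}, summarized in Ref.~\cite{Almasy}. Their gauge independence rests on the explicit form of the one-loop self-energies.

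Beyond one loop, the pole masses are known to be gauge independent~\cite{GG}, and the wave-function renormalization matrices are known in closed form~\cite{Kniehl14}. Neither result fixes the mixing matrix, for which there are two main proposals. Denner, Kraus and Roth~\cite{DKR}, building on Refs.~\cite{DK,Zhou}, extract it from the $W$-boson and top-quark decay amplitudes by a polar decomposition. This ties it to particular processes, whose amplitudes are moreover IR singular~\cite{DDL}. Drauk\v{s}as~\cite{Drauksas} assigns the self-energy terms that carry a factor $m_i^2-m_j^2$ to the field renormalization. This is a rule for splitting expressions rather than a condition on a gauge-invariant quantity, and gauge-independent terms can carry the same factor.

Here we extend the framework of Refs.~\cite{KS06,KS09,AKS,Almasy} to all orders by a condition on a gauge-invariant two-point function. Besides the non-diagonal mass counterterms of that framework, we borrow the polar decomposition from Ref.~\cite{DKR} and the use of auxiliary decoupled fields from the treatment of scalar mixing angles in Ref.~\cite{DDL}. Velocity-dependent dressings of charged fields are known from QED~\cite{dressing}, and the absence of soft singularities at zero recoil is known from heavy-quark theory~\cite{HQET}. To our knowledge, the scheme that results from combining these ideas is new, as are the proofs of its properties.

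\section{All-order on-shell prescription\label{prescription}}

In QED, the position of the electron pole is gauge independent and fixes the self-mass (sm), while the residue is a wave-function renormalization (wfr) and may depend on the gauge. With mixing this separation is not enough, because the mixing matrix is encoded in the residues. Our aim is therefore a propagator whose residues are gauge independent too.

We consider the SM with $N$ generations and begin with the quarks, $f=u,d$. We use bare fields and parameters, include the tadpole diagrams~\cite{FJ}, and treat all quantities as formal series in the loop-counting parameter $\hbar$. All charged fermions are massive. Unless stated otherwise, the masses within a sector are distinct, and none lies on a threshold other than that for the emission of massless quanta by the fermion itself. We work in $d=4-2\epsilon$ dimensions. Any symmetry-restoring counterterms required by $\gamma_5$ are understood to be included, as in Ref.~\cite{DKR}. We rely on three standard results.
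\begin{itemize}
\item[(a)] \emph{Renormalizability.} The theory, including static fields, is made UV finite by mass-independent counterterms that respect its symmetries. Apart from operators that vanish on shell, a gauge-invariant operator mixes only with gauge-invariant operators of the same quantum numbers and no higher dimension~\cite{JL,static}.
\item[(b)] \emph{Nielsen identity.} For any gauge parameter $\xi$, the generating functional $\mathbf\Gamma$ of the one-particle-irreducible (1PI) functions obeys $\partial_\xi\mathbf\Gamma=\sum_\phi\int\mathbf K_\phi\,\delta\mathbf\Gamma/\delta\phi$, also in the presence of sources for gauge-invariant operators. Here $\mathbf K_\phi$ generates 1PI graphs that contain the BRST variation of the field $\phi$~\cite{Nielsen,GG}.
\item[(c)] \emph{Soft factorization.} The IR poles of an on-shell amplitude of massive particles are given by the UV poles of the corresponding operator in the effective theory in which these particles are static and only massless fields propagate~\cite{BN}. For an unstable particle, the effective theory is obtained by expanding about the complex pole~\cite{BCSZ}.
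\end{itemize}
As usual in on-shell schemes, 1PI functions are Taylor expanded about the mass shell before the loop integrations. The terms omitted in this way scale with powers $n-2k\epsilon$ of the off-shellness, where $n$ and $k\ge1$ are integers. Any product containing such a term is again of this type. The identities that follow from (b) thus hold for the Taylor series separately, and the words ``pole'' and ``regular'' refer to these series.

Write the mass term as $-\overline\psi_Lm\psi_R+{\rm H.c.}$ and the momentum as $p=Ev$, with $v=(1,\mathbf 0)$. The inverse propagator, multiplied by $\gamma^0$, does not depend on the spin. It is a $2N\times2N$ matrix acting on $(\psi_L,\psi_R)$:
\begin{equation}
\Gamma(E)=\Gamma^{(0)}(E)+\Sigma(E),\qquad
\Gamma^{(0)}(E)=\begin{pmatrix}E&-m\\-m^\dagger&E\end{pmatrix}.
\end{equation}
At a tree-level mass $m_i$, $\Gamma^{(0)}$ has one null vector. Eliminating the other components leaves a scalar equation $E-m_i+O(\hbar)=0$. It has a unique series solution $E_i$, which may be complex, and
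$$\Gamma^{-1}(E)=\frac{x_iy_i}{E-E_i}+\text{regular},$$
where the column $x_i$ and the row $y_i$ are the external-leg factors. According to (b),
\begin{equation}
\partial_\xi\Gamma=\overline X\Gamma+\Gamma X,\label{nielsen1}
\end{equation}
with regular matrices $X(E)$ and $\overline X(E)$. This identity allows a constant $X=-\overline X$ that rotates the eigenvectors of one charge sector relative to those of the other. By itself, it therefore cannot protect a mixing matrix built from $\Gamma_u$ and $\Gamma_d$.

To supply the missing information, we add a spinless, anticommuting static field $\eta$ in the same gauge representation as the doublets $Q_a$:
\begin{equation}
\Delta{\cal L}=\eta^\dagger\,iv\!\cdot\!D\,\eta+\left(\overline J_a\,\eta^\dagger Q_a+{\rm H.c.}\right),\qquad a=1,\dots,N,\label{spectator}
\end{equation}
where $J_a$ is an external source. The propagator of this spectator is a Wilson line along $v$. It is retarded and forms no closed loops, so the Green functions of the SM are unchanged. The operator $\eta^\dagger Q_a$ is gauge invariant, and the same operator serves both charge sectors.

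Let $\gamma(\omega)$ be the inverse propagator of the component $\eta_f$, and let $\omega_f=O(\hbar)$ be its zero. Let $\Lambda^{\rm 1PI}(E,\omega)$ be the $N\times2N$ vertex at which the source turns an incoming fermion of momentum $Ev$ into an outgoing $\eta_f$ of energy $\omega$. We put the spectator on its mass shell,
$$\Lambda(E)=\sqrt{2/\gamma'(\omega_f)}\;\Lambda^{\rm 1PI}(E,\omega_f)=\sqrt2\,(1,0)+O(\hbar),$$
and define $\overline\Lambda(E)$ in the same way from the reverse transition. For $E>0$ these functions have only the thresholds of $\Sigma$. Indeed, in time-ordered perturbation theory, the energy available after the source has acted is that of the spectator alone, so no massive particle can then be on shell. For the same reason $\gamma$ has no absorptive part at $\omega_f$. The \emph{dressed propagator} is the $N\times N$ matrix
\begin{equation}
G(E)=\Lambda\Gamma^{-1}\overline\Lambda=\sum_i\frac{A_i\overline A_i}{E-E_i}+\text{regular},\qquad
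A_i=\Lambda(E_i)x_i,\quad\overline A_i=y_i\overline\Lambda(E_i).\label{G}
\end{equation}

We now separate the sm and wfr contributions. Denote by $\langle\cdots\rangle$ the sum of the residues at the positive tree-level masses, taken order by order. Let $A$ have columns $A_i$, let $\overline A$ have rows $\overline A_i$, and let ${\cal E}={\rm diag}(E_i)$. Then $\langle E^kG\rangle=A{\cal E}^k\overline A$, and we define
\begin{equation}
{\cal Z}=\langle G\rangle^{-1}=\overline A^{\,-1}A^{-1},\qquad
{\cal M}={\cal Z}\langle E^2G\rangle{\cal Z}=\overline A^{\,-1}{\cal E}^2A^{-1}.\label{ZM}
\end{equation}
It follows that
\begin{equation}
G(E)=2E\left(E^2{\cal Z}-{\cal M}\right)^{-1}+\text{regular}.\label{split}
\end{equation}
This is the all-order counterpart of the separation in Refs.~\cite{KS06,Almasy}. The constant matrices ${\cal Z}$ and ${\cal M}$ describe the wfr and the sm, and at tree level they equal $1$ and $mm^\dagger$. No diagonalization is needed to compute them.

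Since the Lagrangian must stay Hermitian, we use the Hermitian parts $Z_f=\Herm{\cal Z}_f$ and $M_f=\Herm{\cal M}_f$, where $\Herm O=(O+O^\dagger)/2$. We normalize the fields in two steps, the first of which is common to both sectors:
\begin{equation}
T=Z_d^{-1/2},\qquad R_f=T\left(T^\dagger Z_fT\right)^{-1/2},\qquad R_f^\dagger Z_fR_f=1.\label{R}
\end{equation}
The square roots are power series about the unit matrix. With $H_f=m_fm_f^\dagger$ and the bare matrices $H_{f,0}=H_f+\delta H_f$, the renormalization condition is
\begin{equation}
R_f^\dagger M_fR_f=H_f,\qquad f=u,d.\label{condition}
\end{equation}
The bare mass matrix may be taken to be $m_{f,0}=H_{f,0}^{1/2}H_f^{-1/2}m_f$. The bosonic parameters are renormalized by any gauge-independent, IR-finite and flavour-invariant conditions, such as the usual on-shell ones. Finally, let $U_f$ and $U_{f,0}$ be unitary matrices of eigenvectors of $H_f$ and $H_{f,0}$, with phases such that the diagonal of $U_f^\dagger U_{f,0}$ is positive. The renormalized and bare mixing matrices are
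\begin{equation}
V=U_u^\dagger U_d,\qquad V_0=V+\delta V=U_{u,0}^\dagger U_{d,0}.\label{V}
\end{equation}

Our main result is that this prescription has the following properties, to all orders.
\begin{itemize}
\item[(i)] Equation~(\ref{condition}) fixes Hermitian counterterms $\delta H_f$ uniquely and involves no renormalization scale. It is covariant under flavour transformations, and both $V$ and $V_0$ are unitary.
\item[(ii)] ${\cal Z}_f$, ${\cal M}_f$, $\delta H_f$ and $\delta V$ are gauge independent.
\item[(iii)] These matrices are IR finite.
\item[(iv)] Physical amplitudes, expressed in terms of $V$ and the renormalized masses, are UV finite.
\item[(v)] The renormalized mass of each stable fermion is its pole mass, whether or not the other fermions are stable. If all are stable, $V$ is the unitary factor in the polar decomposition of $A_u^{-1}A_d$.
\item[(vi)] Suppose that, order by order, $\Sigma$, $\Lambda$, $\overline\Lambda$ and the bosonic counterterms are analytic in $E$ and in the real parameters near a point at which some masses coincide. Then $\delta H_f$ is analytic at that point, even if the degenerate fermions are unstable. For stable fermions, the external-leg factors are also non-singular as the point is approached at fixed $U_f$.
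\end{itemize}
Here fermion $i$ is called stable if there are no absorptive parts at its mass through the order considered, that is, if $\Gamma^\dagger=\Gamma$ and $\overline\Lambda=\Lambda^\dagger$ for real $E$ near $m_i$. We prove the six statements in turn.

\medskip\noindent\emph{(i) Existence and covariance.} The left-hand side of Eq.~(\ref{condition}) is a Hermitian matrix that depends on the bare parameters and on no other scale. It is invariant under rotations of the right-handed fields, so it depends on the quark mass matrices only through $H_{u,0}$ and $H_{d,0}$. It equals $H_{f,0}+O(\hbar)$. The $n$-loop part of Eq.~(\ref{condition}) therefore expresses $\delta H_f^{(n)}$ through counterterms of lower order. Under a unitary transformation of the $Q_a$, the matrices $G$, $Z_f$, $M_f$, $T$ and $R_f$ all transform by conjugation, and hence so does $\delta H_f$. In particular, no flavour is singled out. Unitarity is manifest in Eq.~(\ref{V}).

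\medskip\noindent\emph{(ii) Gauge independence.} We differentiate the identity (b) with respect to $\overline J$, $\eta^\dagger$ and $\psi$. By conservation of spectator number and of $J$ number, the factor $\delta\mathbf\Gamma/\delta\phi$ can only turn into $\Lambda^{\rm 1PI}$, $\Gamma$ or $\gamma$, or else receive none or all of the three derivatives. With none, it vanishes at the stationary point of $\mathbf\Gamma$. With all three, it cancels against the $\xi$ dependence of that point, which is included through the tadpoles. Treating $\gamma$ in the same way, we have
$$\partial_\xi\gamma=(\overline a+a)\gamma,\qquad
\partial_\xi\Lambda^{\rm 1PI}=\overline a\,\Lambda^{\rm 1PI}+\Lambda^{\rm 1PI}X+Y_1\Gamma+\gamma Y_2.$$
Here $a(\omega)$ and $\overline a(\omega)$ are the analogues of $X$ and $\overline X$ for the spectator, $Y_{1,2}$ are 1PI functions, and $X$ is the matrix in Eq.~(\ref{nielsen1}). The first equation shows that $\omega_f$ is gauge independent and that $\partial_\xi\gamma'=(\overline a+a)\gamma'$ at $\omega_f$. With $c=(\overline a-a)/2$ evaluated at $\omega_f$, we obtain
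\begin{equation}
\partial_\xi\Lambda=c\Lambda+\Lambda X+Y\Gamma,\qquad
\partial_\xi\overline\Lambda=-\overline\Lambda c+\overline X\,\overline\Lambda+\Gamma\overline Y,\label{nielsen2}
\end{equation}
where $Y$ and $\overline Y$ are regular. Equation~(\ref{nielsen1}) gives $\partial_\xi\Gamma^{-1}=-X\Gamma^{-1}-\Gamma^{-1}\overline X$. All terms containing $\Gamma^{-1}$ thus cancel in the derivative of $G$:
\begin{equation}
\partial_\xi G=Y\overline\Lambda+\Lambda\overline Y.\label{dG}
\end{equation}
The right-hand side has no poles, so the gauge dependence is confined to the regular term in Eq.~(\ref{split}). Hence ${\cal Z}_f$ and ${\cal M}_f$ are gauge-independent functions of the bare parameters, and the unique solution of Eq.~(\ref{condition}) is gauge independent. Since $S$-matrix elements are gauge independent at fixed bare parameters, they are also gauge independent at fixed renormalized ones.

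\medskip\noindent\emph{(iii) IR finiteness.} The vector $A_i$ is the on-shell matrix element of $\eta^\dagger Q$ between fermion $i$ and the spectator. In the effective theory of (c), it is the coefficient of $\eta_f^\dagger b_i$, where $b_i$ is the static field of the fermion. The two particles have the same colour, electric charge and velocity. After their masses $E_i$ and $\omega_f$ have been absorbed in the fields, the leading-power Lagrangian is
$$b_i^\dagger\,iv\!\cdot\!D\,b_i+\eta_f^\dagger\,iv\!\cdot\!D\,\eta_f,$$
with the same photon and gluon couplings in both terms. It is invariant under rotations of $\eta_f$ into either spin component of $b_i$. The operator $\eta_f^\dagger b_i$ is a charge density of this symmetry and is therefore not renormalized~\cite{HQET}. Operators of higher dimension cannot mix into it, because the effective theory has no scale. Thus $A_i$, and likewise $\overline A_i$, has no IR poles. The same argument applies to $E_i$ and $\omega_f$, which are the coefficients of the conserved densities $b_i^\dagger b_i$ and $\eta_f^\dagger\eta_f$; for $E_i$ this is the known IR finiteness of the pole mass~\cite{Kronfeld}. The claim now follows from Eq.~(\ref{ZM}).

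\medskip\noindent\emph{(iv) UV finiteness.} An operator that mixes with $\eta^\dagger Q_a$ must contain $\eta^\dagger$ and a spinor field. These already have total dimension three, and gauge invariance forces the spinor to be one of the $Q_b$. By (a), there is thus a single $N\times N$ matrix $\zeta$, \emph{the same for both charge sectors}, such that
$$A_f=\zeta A_f',\qquad\overline A_f=\overline A{}_f'\zeta^\dagger.$$
Here the bare parameters are expressed through the minimally subtracted ones, $p'$. The primed amplitudes and the $E_i$ are UV finite, and by (iii) they have no poles in $\epsilon$ at all. Define $Z_f'$, $M_f'$, $T'$ and $R_f'$ from them as before. Then
$$Z_f=(\zeta^\dagger)^{-1}Z_f'\zeta^{-1},\qquad M_f=(\zeta^\dagger)^{-1}M_f'\zeta^{-1}.$$
The matrix $\Omega=T'^{-1}\zeta^{-1}T$ may be divergent, but it is unitary, since $\Omega^\dagger\Omega=TZ_dT=1$. Inserting $T=\zeta T'\Omega$ in Eq.~(\ref{R}) gives $R_f=\zeta R_f'\Omega$, so that
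\begin{equation}
R_f^\dagger M_fR_f=\Omega^\dagger\left(R_f'^\dagger M_f'R_f'\right)\Omega,\label{Omega}
\end{equation}
with the same $\Omega$ for $f=u,d$.

Consider now the equations $R_f'^\dagger M_f'R_f'=H_f$, together with the bosonic conditions. Their coefficients are finite, so their recursive solution $p'$ is finite at each order. By Eq.~(\ref{Omega}) and covariance, the bare parameters belonging to this $p'$ satisfy Eq.~(\ref{condition}) once the doublets are rotated by $\Omega$. By uniqueness, they are then the bare parameters of our scheme. A flavour rotation of the bare fields affects $S$-matrix elements only through the phase conventions of the external states. Our amplitudes therefore equal those of minimal subtraction at the finite parameters $p'$, and these are UV finite.

\medskip\noindent\emph{(v) On-shell property.} Equation~(\ref{ZM}) implies
\begin{equation}
{\cal M}A_i=E_i^2{\cal Z}A_i,\qquad\overline A_i{\cal M}=E_i^2\overline A_i{\cal Z},\qquad\overline A_j{\cal Z}A_i=\delta_{ji}.\label{eigen}
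\end{equation}
If fermion $i$ is stable, $E_i$ is real and we may choose $y_i=x_i^\dagger$, so that $\overline A_i=A_i^\dagger$. Adding the first equation to the adjoint of the second gives $MA_i=E_i^2ZA_i$, and the third gives $A_i^\dagger ZA_i=1$. By Eqs.~(\ref{R}) and (\ref{condition}),
\begin{equation}
u_i=R^{-1}A_i\label{ui}
\end{equation}
is then a unit eigenvector of $H$ with eigenvalue $E_i^2$. Nothing was assumed about the other fermions. This is the reason for taking the Hermitian parts of ${\cal Z}$ and ${\cal M}$, rather than those of $\langle G\rangle$ and $\langle E^2G\rangle$. If all fermions are stable, then $A_f=R_fU_f$ and
$$A_u^{-1}A_d=\left[U_u^\dagger(T^\dagger Z_uT)^{1/2}U_u\right]V,$$
where the matrix in brackets is Hermitian and positive.

\medskip\noindent\emph{(vi) Degenerate masses.} At each order, $G$ is a finite sum of products of 1PI functions and factors $(\Gamma^{(0)})^{-1}$. Write $\langle\cdots\rangle$ as an integral over small fixed circles around the distinct limiting masses, so that poles which are about to merge lie inside the same circle. On these circles, $(\Gamma^{(0)})^{-1}$ is analytic in the parameters. Hence so are $\langle G\rangle$, $\langle E^2G\rangle$ and $\langle\Gamma^{-1}\overline\Lambda\rangle$. The inverses and square roots in Eqs.~(\ref{ZM}) and (\ref{R}) are polynomials at each order, and the recursion in (i) involves only products and derivatives. Thus $\delta H_f$ is analytic. Moreover, $\langle\Gamma^{-1}\overline\Lambda\rangle=\sum_jx_j\overline A_j$. For a stable fermion, Eqs.~(\ref{eigen}) and (\ref{ui}) then yield
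\begin{equation}
x_i=\langle\Gamma^{-1}\overline\Lambda\rangle\,{\cal Z}R\,u_i,\qquad y_i=x_i^\dagger.\label{leg}
\end{equation}
This is an analytic matrix acting on a fixed vector, so all powers of $1/(m_i^2-m_j^2)$ cancel on the external leg. This completes the proof.

\medskip
The hypothesis of (vi) holds away from thresholds when all particles are massive. With massless quanta, the threshold of a transition such as $f_i\to f_j\gamma$ approaches the mass shell in the degenerate limit. Statement (vi) then covers the terms obtained by Taylor expansion in the mass difference, and we make no claim about the remaining soft terms. They are absent at one loop, and statements (i)--(v) do not depend on this hypothesis.

\section{Particular cases}

We first work out the CKM counterterm. At one loop, write $\Lambda=\sqrt2\,[(1,0)+\lambda]$, and similarly for $\overline\Lambda$. In the mass basis of the sector considered, and with $\Sigma$ denoting the loop diagrams only, define
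$$E\,\Pi=(E,m)\,\Sigma\binom{E}{m},\qquad E\,\ell=\lambda\binom{E}{m},\qquad E\,\overline\ell=(E,m)\,\overline\lambda.$$
With $D=(E^2-m^2)^{-1}$, Eq.~(\ref{G}) becomes
$$G=2E\left[D+\ell D+D\overline\ell-D(\Pi-\delta H)D\right].$$
To this order, Eq.~(\ref{condition}) states that the Hermitian part of $\langle[E^2-(m_i^2+m_j^2)/2]\,G_{ij}\rangle$ vanishes. Taking the residues gives
\begin{equation}
\delta H_{ij}=\Herm\left\{\frac{\Pi_{ij}(m_i)+\Pi_{ij}(m_j)}{2}
+\frac{m_i^2-m_j^2}{2}\left[\ell_{ij}(m_j)-\overline\ell_{ij}(m_i)\right]\right\}.\label{oneloop}
\end{equation}
For $i=j$ this is the usual on-shell mass counterterm. Setting $U_{f,0}=U_f(1+ih^f)$ leads to the form familiar from Ref.~\cite{KS06}:
$$\delta V=i\left(Vh^d-h^uV\right),\qquad ih^f_{ij}=-\frac{(\delta H_f)_{ij}}{m_i^2-m_j^2},\qquad h^f_{ii}=0.$$
The first term of Eq.~(\ref{oneloop}) alone would give the counterterm of Ref.~\cite{DS}. The second is due to the dressing.

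For $i\neq j$ only the $W$ boson and the charged Goldstone boson contribute, and terms independent of the internal quark mass $m_k$ drop out by unitarity. For up-type quarks we factor $\kappa\sum_kV_{ik}V_{jk}^*$, with $\kappa=g^2/(32\pi^2)$, out of $\Pi_{ij}$ and $\ell_{ij}=\overline\ell_{ij}$, and call the remainders $\Pi_{ij,k}$ and $L_k$. In the 't~Hooft-Feynman gauge, the known self-energies~\cite{Denner} give
$$\Pi_{ij,k}(E)=-\left[2E^2+\frac{E^2m_k^2+m_i^2m_j^2}{m_W^2}\right]I_1-\frac{(m_i^2+m_j^2)m_k^2}{m_W^2}\,I_0,$$
where, with $\Delta=1/\epsilon-\gamma_E+\ln4\pi$,
$$\{I_0,I_1\}=\int_0^1dx\,\{1,-x\}\left[\Delta-\ln\frac{xm_W^2+(1-x)m_k^2-x(1-x)E^2-i0}{\mu^2}\right].$$
There is one new diagram, in which the quark emits a $W$ boson that the spectator absorbs. The spectator has the propagator $i/(v\cdot q+i0)$ and the vertex $igv^\mu/\sqrt2$. By rotational invariance, the numerator $(\slashed p+\slashed q)\slashed v$ reduces to $E+q^0$, so that
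$$L_k(E)=\frac{(2\pi\mu)^{2\epsilon}}{i\pi^2}\int\frac{d^dq\;(E+q^0)}{[(p+q)^2-m_k^2+i0]\,(q^2-m_W^2+i0)\,(q^0+i0)}.$$
Let $w=\sqrt{\mathbf q^2+m_W^2}$, $e=\sqrt{\mathbf q^2+m_k^2}$ and $\sigma=w+e$. Closing the $q^0$ contour in the upper half-plane picks up the poles at $-w$ and $-E-e$, with the convergent result
$$L_k(E)-L_k(0)=-4E\int_0^\infty d|\mathbf q|\,\frac{\mathbf q^2}{w^2}\left[\frac1{e(e+E)}+\frac{E}{\sigma(\sigma^2-E^2-i0)}\right].$$
The off-diagonal counterterm is therefore
\begin{equation}
(\delta H_u)_{ij}=\frac\kappa2\sum_kV_{ik}V_{jk}^*\,{\rm Re}\left\{\Pi_{ij,k}(m_i)+\Pi_{ij,k}(m_j)+(m_i^2-m_j^2)\left[L_k(m_j)-L_k(m_i)\right]\right\}.\label{explicit}
\end{equation}
For $\delta H_d$, one interchanges the up- and down-type masses and replaces $V$ by $V^\dagger$.

This result can be checked in three ways. First, in an $R_\xi$ gauge the $\xi$ dependence comes from the Goldstone boson and from the term $-iq^\mu q^\nu/[m_W^2(q^2-\xi m_W^2)]$ of the $W$ propagator. They contribute
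\begin{align*}
m_W^2L_k^\xi(E)&=m_k^2I_0^\xi+E^2I_1^\xi,\\
m_W^2\Pi^\xi_{ij,k}(E)&=(2E^2-m_i^2-m_j^2)\,m_k^2I_0^\xi+(E^4-m_i^2m_j^2)\,I_1^\xi,
\end{align*}
where $I^\xi_{0,1}$ have $\xi m_W^2$ in place of $m_W^2$. Thus $\Pi^\xi_{ij,k}=(m_i^2-m_j^2)L_k^\xi$ at $E=m_i$, and the same holds with the opposite sign at $E=m_j$. These terms cancel in Eq.~(\ref{explicit}), as (ii) requires. Second, the divergence of Eq.~(\ref{explicit}) is
$$-\frac34\,\kappa\Delta\,(m_i^2+m_j^2)\sum_kV_{ik}V_{jk}^*\frac{m_k^2}{m_W^2},$$
which agrees with the one that follows from Eqs.~(6) and (7) of Ref.~\cite{KS09}, where $\delta m$ is defined with the opposite sign. Third, at $m_i=m_j$ the finite parts agree as well. The two one-loop CKM counterterms thus differ by a finite, gauge-independent term that is regular at degenerate masses.

At two loops, write $Z_f=1+z_1+z_2$ and $M_f=H+M_1+M_2$, and let $z_1^d$ be the one-loop term of $Z_d$. Equation~(\ref{R}) gives $R_f=Z_f^{-1/2}\left(1-\frac18[z_1,z_1^d]\right)+O(\hbar^3)$. The one-loop condition reads $M_1=\frac12\{z_1,H\}$, and with its help the two-loop condition becomes
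\begin{equation}
M_2=\tfrac12\{z_2,H\}-\tfrac18\big[z_1,[z_1,H]\big]-\tfrac18\big[[z_1,z_1^d],H\big].\label{twoloop}
\end{equation}
It fixes $\delta H^{(2)}$, which enters only through $M_2$ and with unit coefficient. The last term couples the two charge sectors and has no one-loop analogue. It contains the commutator of the common UV pole of $z_1^u$ and $z_1^d$ with their finite difference. A sector-by-sector iteration of the one-loop prescription would miss this divergence.

We finally turn to the leptons. Massive Dirac neutrinos are treated exactly like up-type quarks. In the seesaw extension of Ref.~\cite{AKS}, with $n\geq N$ singlets $\nu_R$, the neutral fields are $\psi_L=(\nu_L,\nu_R^C)$ and $\psi_R=\psi_L^C$. The bare mass matrix is symmetric, its $\nu_L\nu_L$ block vanishes, and we assume that it is invertible. The spectator now carries the quantum numbers of the lepton doublets. The singlets are gauge invariant and need no dressing, so their rows of $\Lambda$ keep the tree-level values. Their rows of $X$ vanish, and Eq.~(\ref{nielsen2}) holds with $c$ replaced by $cP$, where $P$ projects on the $\nu_L$ components.

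Let $\tau$ interchange $\psi_L$ and $\psi_R$. The Majorana condition implies $\Gamma^T=\tau\Gamma\tau$ and $\overline X=\tau X^T\tau$, so we may choose $y_i=x_i^T\tau$. For a stable neutrino the residue $x_iy_i$ is Hermitian and non-negative, and this choice then also gives $y_i=x_i^\dagger$. To retain the Majorana phases, we supplement $G$ with the symmetric matrices
$$F=\Lambda\Gamma^{-1}\tau\Lambda^T,\qquad\overline F=\overline\Lambda{}^T\tau\Gamma^{-1}\overline\Lambda,$$
whose residues are $A_iA_i^T$ and $\overline A{}_i^T\overline A_i$. We keep ${\cal Z}=\langle G\rangle^{-1}$ and $Z_\nu=\Herm{\cal Z}$, and define
\begin{gather*}
{\cal M}={\cal Z}\langle EF\rangle{\cal Z}^T=\overline A^{\,-1}{\cal E}\big(\overline A^{\,-1}\big)^T,\qquad
\overline{\cal M}={\cal Z}^T\langle E\overline F\rangle{\cal Z}=(A^{-1})^T{\cal E}A^{-1},\\
M_\nu=\tfrac12\big({\cal M}+\overline{\cal M}{}^\dagger\big),\qquad
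T={\rm diag}\big(Z_l^{-1/2},Z_s^{-1/2}\big).
\end{gather*}
Here $Z_l$ belongs to the charged leptons and $Z_s$ is the singlet block of $Z_\nu$. With $R_l=Z_l^{-1/2}$ and $R_\nu=T(T^\dagger Z_\nu T)^{-1/2}$, the renormalization conditions are
\begin{equation}
R_l^\dagger M_lR_l=H_l,\qquad
R_\nu^\dagger M_\nu R_\nu^*=m_\nu\equiv\begin{pmatrix}m_L&m_D\\m_D^T&m_R\end{pmatrix}.\label{majorana}
\end{equation}
The independent parameters are $H_l$, $m_D$ and $m_R$. Gauge invariance allows no counterterm for the block $m_L=O(\hbar)$, which is a prediction.

The proofs of Sec.~\ref{prescription} carry over as follows.
\begin{itemize}
\item[(i)] The matrix $R_\nu^\dagger M_\nu R_\nu^*$ is symmetric and equals the bare mass matrix at lowest order. It is covariant under $U(N)\times U(n)$, and the recursion is unchanged.
\item[(ii)] Using $\overline X\tau=\tau X^T$ and $\tau\Gamma^T=\Gamma\tau$, we find
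$$\partial_\xi F=c\,(PF+FP)+Y\tau\Lambda^T+\Lambda\tau Y^T.$$
Similarly, $\partial_\xi\overline F=-c\,(P\overline F+\overline FP)$ and $\partial_\xi G=c\,[P,G]$ up to regular terms. The constant $c$ is imaginary, because $\overline a=a^*$ in the absence of absorptive parts. A change of gauge thus acts as $m_\nu\to e^{i\varphi P}m_\nu e^{i\varphi P}$ with real $\varphi$, and leaves $H_l$ unchanged. This is a common rephasing of the lepton doublets. The bare parameters are therefore gauge independent up to the unobservable overall phase of $m_{D,0}$, which we fix by taking ${\rm tr}(m_D^\dagger m_{D,0})$ to be positive.
\item[(iii)] The argument is unchanged. Neutral particles have no leading-power soft couplings.
\item[(iv)] The matrix $\zeta$ is block diagonal. Its doublet block is shared with the charged leptons, and its singlet block is the field renormalization of $\nu_R^C$. Hence $\Omega$ belongs to $U(N)\times U(n)$, and Eq.~(\ref{Omega}) becomes $m_\nu=\Omega^\dagger m_\nu'\Omega^*$. The rest of the argument is the same. It also shows that $m_L$ is finite.
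\item[(v)] For a stable neutrino, $A_i^*=\overline A{}_i^T$ gives ${\cal M}A_i^*=E_i{\cal Z}A_i$ and $\overline{\cal M}{}^\dagger A_i^*=E_i{\cal Z}^\dagger A_i$. Thus $u_i=R_\nu^{-1}A_i$ obeys $m_\nu u_i^*=E_iu_i$, and the pole mass is a singular value of $m_\nu$.
\item[(vi)] The contour argument applies equally to $F$ and $\overline F$, and Eq.~(\ref{leg}) is unchanged.
\end{itemize}

Write $m_\nu=U_\nu\hat mU_\nu^T$, with $U_\nu$ unitary and $\hat m$ diagonal and positive. The charged- and neutral-current mixing matrices are
$$B=U_l^\dagger\,(1_N,0)\,U_\nu,\qquad C=B^\dagger B,$$
and $B_0=B+\delta B$ and $C_0=C+\delta C$ follow in the same way from the bare mass matrices. The relations $BB^\dagger=1$ and $C=C^\dagger=C^2$ hold exactly, for both the bare and the renormalized matrices. The seesaw constraint $B_0\hat m_0B_0^T=0$ also holds exactly. Its renormalized counterpart is $B\hat mB^T=U_l^\dagger m_LU_l^*$, whose right-hand side is the finite, gauge-independent radiative mass of the $\nu_L$ fields. At one loop, $\delta B$ and $\delta C$ take the form given in Ref.~\cite{AKS}, with the rotations determined by Eq.~(\ref{majorana}).

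\section{Conclusions}

We have extended the on-shell renormalization of fermion-flavour mixing from one loop to all orders, for quarks and for Dirac and Majorana neutrinos. A static spectator confines the gauge dependence of the propagator matrix to its regular part, and the pole part then defines gauge-independent sm and wfr matrices. The single operator $\eta^\dagger Q$ links the two members of each doublet, which ensures UV finiteness, and the zero-recoil kinematics ensures IR finiteness. Unitarity and flavour democracy are exact, and unstable fermions are included.

Besides the self-energies, the scheme needs only the dressing vertices, which depend on the same single variable. The dressing is a choice, as every renormalization condition is, but it has no adjustable parameter. Our results are perturbative and assume non-vanishing masses in the sectors that mix. Beyond one loop, the regularity at degenerate masses is proved under the analyticity hypothesis of (vi); the non-analytic soft terms in that limit remain to be studied.

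\end{document}
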